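\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\textup{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of infinite order for the Ernst equation]{Smooth Solutions of the Ernst Equation with Zeros of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ernst equation for stationary axisymmetric vacuum fields degenerates on the ergosurface, where the real part of the potential vanishes. Chru\'sciel, Greuel, Meinel and Szybka proved that a smooth potential nevertheless gives a smooth space-time metric there, provided that no zero has infinite order. We show that zeros of infinite order do occur, and that the proviso cannot be removed. The equation has non-trivial smooth solutions with compact support. It also has smooth solutions on $\R^3$ which tend to $1$ at infinity and vanish on any prescribed compact axisymmetric set disjoint from the axis. For these solutions the metric has no Lipschitz extension, in Weyl coordinates, at any boundary point of the stationary region.
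\end{abstract}

\keywords{Ernst equation, ergosurface, harmonic map, unique continuation}
\subjclass[2020]{Primary 83C15; Secondary 58E20, 35B60, 35J70}

\maketitle

\section{Introduction}

Stationary axisymmetric solutions of the vacuum Einstein equations are described by a complex function $\E=f+i\chi$ of the cylindrical coordinates $(\rho,\zeta)$ of $\R^3$. This function satisfies the equation of Ernst \cite{ernst},
\begin{equation}\label{ernst}
(\Re \E)\,\Delta \E=\nabla \E\cdot\nabla \E,
\qquad \Delta=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_\zeta^2 .
\end{equation}
Where $f\neq0$ the equation is elliptic, and its solutions are real analytic. On the set $\{f=0\}$ the equation still makes sense, but its principal part disappears. We will show that, as a result, smooth solutions of \eqref{ernst} can fail to be analytic, and can even vanish on an open set without vanishing identically.

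\subsection{Ergosurfaces}
Locally on $\{f\neq 0,\ \rho>0\}$, a solution of \eqref{ernst} determines a vacuum metric
\begin{equation}\label{metric}
g=-f(\dd t+\omega\,\dd\varphi)^2+f^{-1}\big(e^{2k}(\dd\rho^2+\dd\zeta^2)+\rho^2\dd\varphi^2\big).
\end{equation}
The functions $\omega$ and $k$ are found by quadratures; for instance $\omega_\rho=\rho f^{-2}\chi_\zeta$ and $\omega_\zeta=-\rho f^{-2}\chi_\rho$. The set $\{f=0\}$, on which the Killing field $\partial_t$ should become null, is called the \emph{(Ernst) ergosurface}. In the Kerr solution the poles in these formulae cancel at the ergosurface.

Chru\'sciel, Greuel, Meinel and Szybka \cite{cgms} showed that this cancellation is general. Away from the axis, the metric is smooth across the ergosurface whenever $\E$ is smooth and the zeros are of finite order. This covers all real analytic potentials. Chru\'sciel and Szybka \cite{cs} obtained partial analogues for the Einstein--Maxwell equations.

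These arguments start from the lowest non-vanishing term of a Taylor expansion, so they give no information at a zero of infinite order. Two questions remained. Can a non-constant smooth solution have such a zero? If it can, is the metric still smooth there? We are not aware of an earlier answer to either question.

\subsection{Harmonic maps with singularities}
On $\{f>0\}$, equation \eqref{ernst} says that $\E$ is a harmonic map into the hyperbolic plane, and the zeros of $f$ are the points where this map reaches the ideal boundary. The usual way to produce harmonic maps with prescribed singularities is to bound their distance from a model map. It was developed for black hole problems by Weinstein \cite{weinstein1,weinstein2}, and we follow it in outline.

The simplest model is a Weyl solution. It runs out along one geodesic as a circle in $\R^3$ is approached, and $f$ behaves like a fixed power of the distance to the circle. Our model runs out along the branches of a tree, and the power grows at each branching. The picture is the one familiar from the work of Minsky \cite{minsky} and Wolf \cite{wolf}, in which harmonic maps of large energy into the hyperbolic plane resemble maps into trees. We do not use their estimates.

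The model is far from harmonic at the branch points, and there are infinitely many of these. The distance to it is therefore controlled by a balancing argument. If the map strays from a branch point, at most one branch can pull it further away, and the others pull it back.

\subsection{Results of this article}
Let $P=\{\rho+i\zeta:\rho>0\}$ be the meridian half-plane.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a non-empty axisymmetric open set whose boundary is compact (possibly empty) and disjoint from the axis. Let $\psi$ be a smooth, real, axisymmetric function whose support is a compact subset of $\Omega$ disjoint from the axis, and let $\sigma>0$. Then there is an axisymmetric solution $\E\in C^\infty(\R^3,\C)$ of \eqref{ernst} with the following properties.
\begin{enumerate}
\item\label{m1} $\E=0$ outside $\Omega$, and $f\geq0$. The zero set $Z_0$ of $f$ in $\Omega$ is non-empty. It is obtained by rotating a union of Cantor sets in $P$, and this union is locally finite in $\Omega$.
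\item\label{m2} At every zero of $f$, all derivatives of $\E$ of positive order vanish.
\item\label{m3} $|\E-i\psi|<\sigma$ on $\R^3$.
\item\label{m4} If $\Omega$ is unbounded, then $\E=c+O(|x|^{-1})$ at infinity, for some constant $c>0$.
\end{enumerate}
\end{theorem}

A bounded $\Omega$ gives solutions with compact support. By item \eqref{m3}, their twist potential $\chi$ can be prescribed up to an arbitrarily small uniform error. If $\Omega$ is the complement of a compact axisymmetric set $F$ disjoint from the axis, then $\E/c$ is a solution which vanishes on $F$ and tends to $1$ at infinity. In both cases the metric is singular.

\begin{theorem}\label{singular}
Let $\E$ be as in Theorem \ref{main}, and let $p\in Z_0\cup\partial\Omega$. There is no neighbourhood $U$ of $p$ on which the components $g_{tt}$, $g_{t\varphi}$, $g_{\varphi\varphi}$ of \eqref{metric} extend from $U\cap\{f>0\}$ to Lipschitz functions.
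\end{theorem}

Thus the finite order hypothesis in \cite{cgms} is neither automatic nor removable. Since vacuum fields are special Einstein--Maxwell fields, the same holds in the setting of \cite{cs}. Some accumulation of zeros is unavoidable in such examples: Proposition \ref{isolated} shows that a zero of $f$ which is isolated in $P$ has finite order.

\subsection{Open questions}
The set $\{f>0\}$ in our examples is infinitely connected. The functions $\omega$ and $k$ are defined on it only locally, and we make no claim that their periods vanish. It would be interesting to know whether zeros of infinite order can be excluded when the periods are assumed to vanish. We also do not know whether a zero of infinite order can be isolated among such zeros when $f$ changes sign nearby.

\section{Background material}

Axisymmetric sets and functions are identified with their traces on $\overline P$, and we write $z=\rho+i\zeta$. A \emph{disc} or \emph{circle} lies in $P$, and a \emph{ball} lies in $\R^3$. Unless we say otherwise, \emph{harmonic} and \emph{subharmonic} refer to the Laplacian of $\R^3$.

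\subsection{Convex functions on the hyperbolic plane}
Let $\HH=\{w:\Re w>0\}$, with the metric $|\dd w|^2/(\Re w)^2$. The distance $d$ satisfies
\begin{equation}\label{distance}
\cosh d(w,w')=1+\frac{|w-w'|^2}{2\Re w\,\Re w'} ,
\end{equation}
and the maps $w\mapsto (w-ic)/\eta$, for $c\in\R$ and $\eta>0$, are isometries. The function $\log|w|$ is $1$-Lipschitz, so
\begin{equation}\label{halfdisc}
d(w,\eta+ic)\leq t\quad\Longrightarrow\quad |w-ic|\leq \eta e^t .
\end{equation}
The distance to a point is a convex function, and so is the distance to a hyperbolic half-plane $\{|w-ic|\leq m\}$. We also use the convex functions
\[
u(w)=\log\frac{1+|w|^2}{\Re w},\qquad
b_j(w)=\log\frac{|w-ij|^2}{\Re w},\quad j\in\{-1,0,1\}.
\]
Here $u=\log(2\cosh d(\cdot,1))$, so $d(\cdot,1)\leq u\leq d(\cdot,1)+\log2$. The $b_j$ are Busemann functions, and are $1$-Lipschitz. If $|w-ij|\geq1/4$, then $|w-ij|^2/(1+|w|^2)$ lies between $1/41$ and $2$. Hence
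\begin{equation}\label{compare}
|b_j(w)-u(w)|<4\qquad\text{whenever } |w-ij|\geq \tfrac14 .
\end{equation}

\subsection{Harmonic maps}
The solutions of \eqref{ernst} with $f>0$ are exactly the axisymmetric harmonic maps into $\HH$. A convex function composed with a harmonic map is subharmonic.

We use Hamilton's existence theorem \cite{hamilton} in the following form. On a compact domain in $\R^3$ with smooth boundary, every smooth map of the boundary into $\HH$ extends to a smooth harmonic map. The extension is unique, because the distance between two harmonic maps into $\HH$ is subharmonic. In particular, axisymmetric data have an axisymmetric extension.

The following estimates are standard; compare \cite{cheng}.

\begin{lemma}\label{gradient}
Let $\E$ be a harmonic map into $\HH$ on the ball of radius $t$ about $x$, and suppose that $d(\E,w_0)\leq D$ on this ball, for some $w_0\in\HH$. Then
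\[
|\nabla\E(x)|\leq C f(x)\,D/t .
\]
If $D\geq1$, then $|\nabla^n\E(x)|\leq C_nf(x)(D/t)^n$ for every $n\geq1$. The constants $C$ and $C_n$ are universal.
\end{lemma}

\begin{proof}
The energy density $q=|\nabla\E|^2/f^2$ is subharmonic, by the Bochner formula of \cite{es}. Also $\Delta\, d(\E,w_0)^2\geq2q$. Integrating this against a cut-off function bounds the mean of $q$ over the ball of radius $t/2$ by $CD^2/t^2$. The first estimate follows from the mean value inequality.

For the second, apply the isometry $w\mapsto(w-i\chi(x))/f(x)$, and rescale the ball of radius $t/(2D)$ about $x$ to unit size. By the first estimate, the new map takes its values in a fixed compact subset of $\HH$ and has bounded gradient. Interior elliptic estimates for \eqref{ernst} now bound all of its derivatives at the centre.
\end{proof}

\subsection{Potentials of rings}
For $a\in P$, let $V_a(x)=\frac12\int |x-y|^{-1}\,\dd s(y)$, where the integral is over the circle in $\R^3$ swept out by $a$. This function is harmonic away from that circle, and
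\[
V_a(z)=\frac{\Re a}{2}\int_{-\pi}^{\pi}\frac{\dd\varphi}{\sqrt{|z-a|^2+4\rho\,\Re a\,\sin^2(\varphi/2)}}
=\sqrt{\frac{\Re a}{\rho}}\,\log\frac1{|z-a|}+O(1).
\]
The error is uniform for $z$ and $a$ in a compact subset of $P$. So for each closed disc $B'\subset P$ there is a constant $C_0$ such that
\begin{equation}\label{ring}
\big|V_a(z)+\log|z-a|\big|\leq C_0\qquad\text{for distinct } z,a\in B'.
\end{equation}

\section{Harmonic maps on a disc with three small holes}\label{holes}

This section contains the balancing argument. Fix a closed disc $B'\subset P$. Throughout the section, $C$ denotes constants which depend only on $B'$. With $C_0$ as in \eqref{ring}, put
\[
\eps=\tfrac1{100},\qquad \alpha=\tfrac12e^{-2C_0-8},\qquad \xi_j=e^{2\pi ij/3},\quad j\in\{-1,0,1\}.
\]
Let $0<\delta<\alpha/2$ and $L=\log(1/\delta)$. Given a centre $z_0\in P$ and a radius $r>0$, we use the coordinate $\xi=(z-z_0)/r$, and define
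\begin{align*}
\Pi&=\{\,|\xi|\leq 1/(2\delta),\ \ |\xi-\xi_j|\geq2\delta\ \text{ for all }j\,\},\\
K&=\{\,|\xi|\leq2,\ \ |\xi-\xi_j|\geq\alpha\ \text{ for all }j\,\}.
\end{align*}
The boundary of $\Pi$ consists of an outer circle $\Gamma'$ and three inner circles $\Gamma_j$. We call $K$ the \emph{core}. It is joined to each boundary circle by an annulus of logarithmic width $L+O(1)$. We always assume that the whole disc bounded by $\Gamma'$ lies in $B'$.

\begin{lemma}\label{oscillation}
For each $\theta>0$ there is a $\delta_1>0$, depending only on $\theta$ and $B'$, with the following property. If $\delta<\delta_1$, then every axisymmetric harmonic map $W:\Pi\to\HH$ satisfies
\[
\diam W(K)\leq\theta\,\diam W(\Pi).
\]
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\delta\to0$. Since $\Pi\subset B'$, the radii $r$ also tend to zero. Consider the functions
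\[
v(\xi)=\frac{d(W(\xi),W(0))}{\diam W(\Pi)},
\]
which take values in $[0,1]$. By Lemma \ref{gradient}, they are uniformly Lipschitz on each compact subset of $\C\setminus\{\xi_{-1},\xi_0,\xi_1\}$. A subsequence therefore converges locally uniformly.

In the coordinate $\xi$, the operator $r^2\Delta$ converges to the Laplacian of the plane. So the limit is a bounded subharmonic function, in the planar sense, on $\C$ minus three points. Such a function is constant, and ours vanishes at $\xi=0$. Hence $v\to0$ uniformly on $K$, a contradiction.
\end{proof}

\begin{proposition}\label{balance}
For every sufficiently small $\delta$ there is an $\ell_0=\ell_0(\delta,B')$ with the following property. Let $\ell\geq\ell_0$ and $D\geq\eps\ell$. Suppose that $W:\Pi\to\HH$ is an axisymmetric harmonic map such that
\begin{align}
d(W,1)&\leq D+\tfrac14\ell+2&&\text{on }\Gamma',\label{outer}\\
d(W,e^{-\ell}+ij)&\leq D+3\eps\ell&&\text{on }\Gamma_j,\quad j=-1,0,1.\label{inner}
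\end{align}
Then $d(W,1)<D$ on $K$.
\end{proposition}

\begin{proof}
Suppose instead that $\max_Kd(W,1)\geq D$. We may assume $\ell>400$, so that $D>4$.

\smallskip
\noindent\textbf{Step 1: the core avoids two of the three branches.}
By \eqref{distance},
\begin{equation}\label{edge}
d(1,e^{-\ell}+ij)\leq\ell+2 .
\end{equation}
The maximum principle therefore gives $d(W,1)\leq D+2\ell\leq201D$ on $\Pi$. Taking $\theta=1/1608$ in Lemma \ref{oscillation}, we obtain $\diam W(K)\leq D/4$.

Suppose that $W(K)$ contains points $w$ and $w'$ with $|w-ij|\leq1/4$ and $|w'-ij'|\leq1/4$, where $j\neq j'$. Then $|w-w'|\geq1/2$ and $\Re w'\leq1/4$, so
\[
\cosh d(w,1)=\frac{1+|w|^2}{2\Re w}\leq\frac3{2\Re w}\leq3\cosh d(w,w').
\]
It follows that $d(w,1)\leq D/4+2$, and hence that $\max_Kd(W,1)\leq D/2+2<D$. This is contrary to our assumption. So there is a set $J$ of two indices such that $|W-ij|>1/4$ on $K$ for $j\in J$. By \eqref{compare},
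\begin{equation}\label{close}
|b_j(W)-u(W)|<4\quad\text{on }K,\quad\text{for }j\in J .
\end{equation}

\smallskip
\noindent\textbf{Step 2: a subharmonic function.}
Let $G_j=V_{z_0+r\xi_j}+\log r$. This function is harmonic on $\Pi$, and $|G_j+\log|\xi-\xi_j||\leq C_0$. Put $h_j=G_j-C_0-\log2-4$. By the choice of $\alpha$,
\[
h_j\leq-4\ \text{ on }|\xi-\xi_j|=\tfrac12,\qquad h_j\geq4\ \text{ on }|\xi-\xi_j|=\alpha .
\]
The annuli $\alpha\leq|\xi-\xi_j|\leq1/2$ are disjoint and lie in $K$. Define a function on $\Pi$ by
\[
U=\begin{cases}
b_j(W)+h_j&\text{if } |\xi-\xi_j|\leq\alpha,\ j\in J,\\
\max\{u(W),\,b_j(W)+h_j\}&\text{if }\alpha\leq|\xi-\xi_j|\leq\frac12,\ j\in J,\\
u(W)&\text{elsewhere.}
\end{cases}
\]
By \eqref{close}, adjacent formulae agree in a neighbourhood of each circle where they meet. Hence $U$ is continuous and subharmonic. Moreover $U\geq u(W)\geq d(W,1)$ on $K$.

\smallskip
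\noindent\textbf{Step 3: comparison.}
Write $A=D+3\eps\ell+L+C$. We have $b_j(e^{-\ell}+ij)=-\ell$, and $h_j\leq L$ on $\Gamma_j$. So \eqref{outer}, \eqref{inner} and \eqref{edge} give
\[
U\leq\begin{cases}
A-\ell&\text{on }\Gamma_j,\ j\in J,\\
A+\ell&\text{on }\Gamma_j,\ j\notin J,\\
A+\frac14\ell&\text{on }\Gamma'.
\end{cases}
\]
Consider the harmonic function
\[
H=-\frac3{16}+\frac1{L}\Big(-\frac{13}{16}\sum_{j\in J}G_j+\frac{19}{16}\sum_{j\notin J}G_j\Big).
\]
Up to errors of size $C/L$, the function $G_j/L$ equals $1$ on $\Gamma_j$ and $-1$ on $\Gamma'$, and it equals $0$ on $K$ and on the other two inner circles. To the same accuracy, $H$ takes the values $-1$, $1$ and $1/4$ in the three cases above, and it takes the value $-3/16$ on $K$. The maximum principle gives $U\leq A+\ell(H+C/L)$ on $\Pi$. On $K$ this yields
\[
d(W,1)\leq D+\Big(3\eps-\frac3{16}+\frac CL\Big)\ell+L+C .
\]
If $\delta$ is small, the coefficient of $\ell$ is less than $-1/10$. The right-hand side is then less than $D$ for all large $\ell$, which is the required contradiction.
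\end{proof}

\section{Prescribing the zero set}

Let $\Omega$, $\psi$ and $\sigma$ be as in Theorem \ref{main}. We first construct a model and a forest of trees. We then solve Dirichlet problems on truncations of the forest, and pass to the limit.

\subsection{The model map}
Choose a closed disc $B\subset P$ whose interior meets $\Omega$ and contains $\partial\Omega\cup\supp\psi$. The complement of $B$ is connected. It is therefore disjoint from $\Omega$ if $\Omega$ is bounded, and contained in $\Omega$ otherwise. Choose a larger concentric closed disc $B'\subset P$, and fix $\delta<1/10$ and $\ell_0$ as in Proposition \ref{balance}.

We next choose a large constant $\Lambda_0$, and after it a small constant $s_0>0$. For $x\in\Omega$, set
\begin{gather*}
s(x)=\min\{s_0,\dist(x,\partial\Omega)\},\qquad \Lambda(x)=\Lambda_0+\log\frac{s_0}{s(x)},\\
\ell(x)=\Lambda(x)^{3/2},\qquad M(x)=e^{-\Lambda(x)^2}+i\psi(x)\in\HH .
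\end{gather*}
We require $2s_0$ to be smaller than each of $\dist(B,\partial B')$, $\dist(\partial\Omega,\partial B)$ and $\dist(\partial\Omega,\supp\psi)$. We also require $s_0\sup|\nabla\psi|\leq e^{-\Lambda_0^2}$. In particular, $M$ and $\ell$ are constant on $\Omega\setminus B$.

Suppose that $|y-x|\leq\frac35s(x)$. Then $|\Lambda(y)-\Lambda(x)|\leq1$. If $\psi(y)\neq\psi(x)$, then $\Lambda(x)=\Lambda_0$ and $|\psi(y)-\psi(x)|\leq\Re M(x)$. Hence $d(M(x),M(y))\leq2\Lambda(x)+2$ in all cases. Put $\kappa=\frac12\eps(\delta/6)^3$. If $\Lambda_0$ is large enough, independently of $s_0$, we obtain
\begin{equation}\label{slow}
|\ell(y)-\ell(x)|+d(M(x),M(y))+1\leq\kappa\,\ell(x)\qquad\text{whenever }|y-x|\leq\tfrac35s(x).
\end{equation}
We also take $\Lambda_0$ so large that $\Lambda_0^{3/2}>\max\{\ell_0,400\}$ and $2e^{-\Lambda_0^2/2}<\sigma$.

\subsection{The forest}
Choose a maximal family of points $z_v\in\Omega\cap B$ such that the open discs with centres $z_v$ and radii $s(z_v)/20$ are pairwise disjoint. This family is non-empty and locally finite in $\Omega$. Its indices $v$ are the \emph{roots}, or vertices of generation $0$. The function $s$ is $1$-Lipschitz, so maximality shows that every $x\in\Omega\cap B$ has a root $v$ with
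\begin{equation}\label{nearroot}
|x-z_v|\leq\tfrac2{19}s(x),\qquad s(z_v)\geq\tfrac{17}{19}s(x).
\end{equation}

Every vertex $v$ carries a centre $z_v$, a radius $r_v$, a length $\ell_v$, and a point $O_v=\eta_v+i\chi_v$ of $\HH$. For a root, we take
\[
r_v=\delta s(z_v)/20,\qquad \ell_v=\ell(z_v),\qquad O_v=M(z_v).
\]
Every vertex $v$ has three children $vj$, for $j=-1,0,1$, with
\[
z_{vj}=z_v+r_v\xi_j,\qquad r_{vj}=\delta r_v,\qquad \ell_{vj}=4\ell_v,\qquad
O_{vj}=i\chi_v+\eta_v(e^{-\ell_v}+ij).
\]
By \eqref{edge}, $d(O_v,O_{vj})\leq\ell_v+2$.

Let $D_v$ be the closed disc $|z-z_v|\leq2r_v$, and let $\Gamma_v$ be its boundary. Let $\Pi_v$, $K_v$ and $\Gamma_v'$ be the sets of Section \ref{holes} with centre $z_v$ and radius $r_v$. The following facts are immediate from the definitions.
\begin{itemize}
\item The discs $D_{vj}$ are disjoint, and they lie in $|z-z_v|<\frac32r_v$.
\item The inner boundary circles of $\Pi_v$ are the circles $\Gamma_{vj}$, and $\Gamma_{vj}\subset K_{vj}$.
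\item If $v$ is not a root, then $\Gamma_v'$ lies in the core of its parent.
\item If $v$ is a root, then $\Gamma'_v$ has radius $s(z_v)/40$.
\end{itemize}
Finally, put
\[
T=\Omega\setminus\bigcup_{v\text{ a root}}\operatorname{int}D_v,\qquad
Z_0=\bigcap_{n\geq0}\ \bigcup_{v\text{ of generation }n}D_v,\qquad
Z=Z_0\cup(\R^3\setminus\Omega).
\]
The set $Z$ is closed, and $Z_0$ meets each root disc in a Cantor set. For a root $v$ we have $\Gamma_v'\subset T$.

\subsection{The a priori estimate}
For large $N$, choose a compact axisymmetric set $\Omega_N\subset\Omega$, with smooth boundary, which contains $\{x\in\Omega: s(x)\geq1/N,\ |x|\leq N\}$. We arrange that, for each root $v$, the disc $|z-z_v|\leq s(z_v)/30$ either lies in the interior of $\Omega_N$ or is disjoint from $\Omega_N$. This is possible because these discs are disjoint and locally finite. If $\Omega$ is unbounded, we take the part of $\partial\Omega_N$ outside $B'$ to be the sphere $|x|=N$.

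Remove from $\Omega_N$ the interiors of the discs $D_v$ of generation $N$. On what remains, let $\E_N$ be the harmonic map with the following boundary values.
\begin{itemize}
\item On each circle $\Gamma_v$ of generation $N$, it equals $O_v$.
\item On $\partial\Omega_N$, it is a smooth axisymmetric map within distance $1$ of $M$, and it equals $M$ outside $B'$.
\end{itemize}

\begin{proposition}\label{apriori}
On $T\cap\Omega_N$ we have $d(\E_N,M)\leq2\eps\ell$. If $v$ has generation less than $N$ and $D_v\subset\Omega_N$, then $d(\E_N,O_v)\leq\eps\ell_v$ on $K_v$.
\end{proposition}

\begin{proof}
Consider the function $d(\E_N,M)-2\eps\ell$ on $T\cap\Omega_N$, together with the finitely many functions $d(\E_N,O_v)-\eps\ell_v$ on the cores in question. Let $\mu$ be the largest value taken by any of them, and suppose that $\mu>0$.

\smallskip
\noindent\textbf{Case 1: $\mu$ is attained by the function on a core $K_v$.}
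Put $D=\mu+\eps\ell_v$. On $\Gamma_{vj}$ we have
\[
d(\E_N,O_{vj})\leq\mu+4\eps\ell_v=D+3\eps\ell_v .
\]
If $vj$ has generation $N$, this holds because the left-hand side is zero.

If $v$ has a parent $p$, then on $\Gamma_v'\subset K_p$,
\[
d(\E_N,O_v)\leq\mu+\eps\ell_p+d(O_p,O_v)\leq D+\tfrac14\ell_v+2 .
\]
If $v$ is a root, then $\Gamma_v'\subset T\cap\Omega_N$, and \eqref{slow} gives the stronger bound $d(\E_N,O_v)\leq\mu+(2\eps+\kappa)\ell_v$ there.

Thus $W=(\E_N-i\chi_v)/\eta_v$ satisfies the hypotheses of Proposition \ref{balance} on $\Pi_v$. It follows that $d(\E_N,O_v)<D$ on $K_v$, which contradicts the choice of $v$.

\smallskip
\noindent\textbf{Case 2: $\mu$ is attained by the function on $T\cap\Omega_N$.}
This function is negative on $\partial\Omega_N$. It is less than $\mu$ on the root circles $\Gamma_v$, by \eqref{slow} and the bound on $K_v$. Outside $B$ it is subharmonic, because $M$ and $\ell$ are constant there. So it attains the value $\mu$ at some point $x\in B$.

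Write $\ell=\ell(x)$. Let $S$ be the ball of radius $s(x)/2$ about $x$, and put $S_0=S\cap T\cap\Omega_N$. By \eqref{slow},
\[
d(\E_N,M(x))\leq\mu+(2\eps+\kappa)\ell\qquad\text{on }S_0 .
\]
The relative boundary of $S_0$ in $S$ lies on root circles and on $\partial\Omega_N$. There, \eqref{slow} gives the better bound $\mu+(\eps+\kappa)\ell$. Hence the function
\[
\phi=\max\big\{0,\ d(\E_N,M(x))-\mu-(\eps+\kappa)\ell\big\},
\]
extended by zero from $S_0$ to $S$, is continuous and subharmonic. It satisfies $\phi\leq\eps\ell$ and $\phi(x)=(\eps-\kappa)\ell$.

By \eqref{nearroot}, $S$ contains a ball of radius $\delta s(x)/12$ which lies inside a root disc. The function $\phi$ vanishes on this ball. The mean value inequality now gives
\[
\eps-\kappa\leq\eps\big(1-(\delta/6)^3\big)=\eps-2\kappa,
\]
which is false.
\end{proof}

We record two consequences, for vertices $v$ as in the proposition. First, the bounds on the four boundary circles of $\Pi_v$ and the maximum principle give
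\begin{equation}\label{pants}
d(\E_N,O_v)\leq2\ell_v\qquad\text{on }\Pi_v .
\end{equation}
Secondly, put $m_v=\eta_ve^{\eps\ell_v}$. By \eqref{halfdisc}, $|\E_N-i\chi_v|\leq m_v$ on $\Gamma_v$. For any descendant $v'$ of $v$, summing along the branch gives $|O_{v'}-i\chi_v|\leq2\eta_v\leq m_v$. The distance to the half-plane $\{|w-i\chi_v|\leq m_v\}$ is convex, so
\begin{equation}\label{confined}
|\E_N-i\chi_v|\leq m_v\qquad\text{wherever $\E_N$ is defined in }D_v .
\end{equation}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{apriori} and \eqref{pants}, the maps $\E_N$ are locally uniformly bounded in $\HH$ on $\Omega\setminus Z_0$. By Lemma \ref{gradient}, a subsequence converges, smoothly on compact sets, to an axisymmetric harmonic map $\E:\Omega\setminus Z_0\to\HH$. The limit satisfies all of the bounds above.

\smallskip
\noindent\textbf{Decay of the derivatives.}
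We claim that, for all $n,q\geq1$,
\begin{equation}\label{flat}
|\nabla^n\E(x)|\leq C_{n,q}\dist(x,Z)^q\qquad\text{on }\Omega\setminus Z_0 .
\end{equation}
From here on, constants may depend on all the fixed parameters of the construction.

Suppose first that $x$ lies in no root disc, and put $t=\delta s(x)/100$. If the ball of radius $t$ about $x$ meets a root disc $D_v$, then $t\leq r_v/2$, so the intersection lies in $K_v$. Hence this ball avoids $Z$, and $d(\E,M(x))\leq\ell(x)$ on it. By \eqref{halfdisc},
\begin{equation}\label{thick}
f(x)\leq|\E(x)-i\psi(x)|\leq e^{-\Lambda(x)^2+2\eps\ell(x)}\leq e^{-\Lambda(x)^2/2}.
\end{equation}
Lemma \ref{gradient} gives $|\nabla^n\E(x)|\leq C_ne^{-\Lambda(x)^2/2}(\ell(x)/t)^n$. Since $\log(1/t)=\Lambda(x)+\text{const}$, this is at most $C_{n,q}t^q$.

Otherwise, there is a vertex $v$ such that $x$ lies in $D_v$ but in none of the discs $D_{vj}$. Put $t=\delta r_v/2$. The ball of radius $t$ about $x$ lies in the union of $\Pi_v$ and the three cores $K_{vj}$. So it avoids $Z$, and $d(\E,O_v)\leq2\ell_v$ on it. By \eqref{confined} and Lemma \ref{gradient},
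\[
|\nabla^n\E(x)|\leq C_nm_v(2\ell_v/t)^n .
\]
Let $\nu$ be the generation of $v$, and let $\Lambda$ be the value of $\Lambda(\cdot)$ at the centre of its root. Then $\ell_v=4^\nu\Lambda^{3/2}$ and $\log(1/\eta_v)=\Lambda^2+\frac13(\ell_v-\Lambda^{3/2})$. Therefore
\begin{equation}\label{mv}
m_v\leq\exp\big(-\tfrac12\Lambda^2-\tfrac14\ell_v\big),\qquad\text{while}\qquad
\log(1/r_v)=\Lambda+\nu L+\text{const}.
\end{equation}
Since $\ell_v\geq4^\nu$, it follows that $m_v\ell_v^n\leq C_{n,q}r_v^{n+q}$ for all $n,q\geq0$. This proves \eqref{flat}.

\smallskip
\noindent\textbf{Extension across $Z$.}
Set $\E=0$ outside $\Omega$. A point $y\in Z_0$ lies in a nested sequence of discs $D_{v_0}\supset D_{v_1}\supset\cdots$, and we set $\E(y)=i\lim_\nu\chi_{v_\nu}$. Then $|\E-i\chi_v|\leq m_v$ on the whole of every disc $D_v$. We show that $\E$ is differentiable at each $y\in Z$, with derivative zero.

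Let $y\in Z_0$, and let $x\neq y$ be a point of $D_{v_0}$. Let $v$ be the last vertex of the sequence with $x\in D_v$. Then $|x-y|\geq\delta r_v/2$ in $P$. By \eqref{mv},
\[
|\E(x)-\E(y)|\leq2m_v\leq Cr_v^2\leq C'|x-y|^2 .
\]
Now let $y\in\partial\Omega$. Since $\psi$ vanishes near $y$, the bounds \eqref{thick} and \eqref{mv} show that, for $x\in\Omega$ near $y$,
\[
|\E(x)|\leq e^{-(\Lambda(x)-1)^2/2}\leq Cs(x)^2\leq C|x-y|^2 .
\]
Outside $\overline\Omega$ there is nothing to prove.

By \eqref{flat}, each derivative of $\E$ of positive order, extended by zero to $Z$, is also differentiable on $Z$ with derivative zero. By induction, $\E\in C^\infty(\R^3)$, and all its derivatives of positive order vanish on $Z$. Equation \eqref{ernst} holds off $Z$ because $\E$ is harmonic there, and it holds on $Z$ because both sides vanish. This proves items \eqref{m1} and \eqref{m2}.

\smallskip
\noindent\textbf{Items \eqref{m3} and \eqref{m4}.}
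On $T$, item \eqref{m3} follows from \eqref{thick}. On a root disc $D_v$ we have
\[
|\E-i\psi|\leq m_v+s_0\sup|\nabla\psi|\leq2e^{-\Lambda_0^2/2}<\sigma .
\]
If $\Omega$ is unbounded, put $c=e^{-\Lambda_0^2}$. Outside $B'$, the function $d(\E_N,c)$ is subharmonic and at most $2\eps\Lambda_0^{3/2}$, and it vanishes on the sphere $|x|=N$. Hence $d(\E_N,c)\leq C/|x|$ for large $|x|$, with $C$ independent of $N$. Item \eqref{m4} follows.
\end{proof}

\section{Behaviour at the zero set}

\subsection{The space-time metric}
Let $\gamma$ be the matrix of the components of \eqref{metric} in the Killing directions,
\[
\gamma=\begin{pmatrix}-f&-f\omega\\-f\omega&\rho^2f^{-1}-f\omega^2\end{pmatrix},\qquad\det\gamma=-\rho^2 .
\]
On $\{f>0,\ \rho>0\}$, the vacuum equations give $\operatorname{div}(\gamma^{-1}\nabla\gamma)=0$, where the divergence is that of $\R^3$; see \cite{bz}.

\begin{proof}[Proof of Theorem \ref{singular}]
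Put $G=\gamma/\rho$. Since $\log\rho$ is harmonic, we have $\operatorname{div}(G^{-1}\nabla G)=0$. Since $\det G=-1$, the matrices $G^{-1}G_\rho$ and $G^{-1}G_\zeta$ are trace free. By the Cayley--Hamilton theorem, their squares are $(\det G_\rho)I$ and $(\det G_\zeta)I$. Consequently
\[
\Delta G=\lambda G,\qquad\lambda=\det G_\rho+\det G_\zeta .
\]
In particular, the function $h=f/\rho$ satisfies $\Delta h=\lambda h$ on $\{f>0,\ \rho>0\}$.

Suppose that $\gamma$ has a Lipschitz extension near $p$. Then $\lambda$ is bounded near $p$. The function $h$ is smooth and non-negative, and it vanishes on $Z$ together with all its derivatives. So $\Delta h\leq Ch$ on a whole ball about $p$. As $h(p)=0$, the strong maximum principle gives $h\equiv0$ on this ball. This is impossible, because $p$ lies in the closure of $\Omega\setminus Z_0$, where $f>0$.
\end{proof}

\subsection{Isolated zeros}
We end by showing that a single ring cannot carry a zero of infinite order.

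\begin{proposition}\label{isolated}
Let $\E$ be a smooth solution of \eqref{ernst} near $a\in P$, and suppose that $a$ is an isolated zero of $f$ in $P$. Then this zero has finite order.
\end{proposition}

\begin{proof}
After replacing $\E$ by $\pm(\E-\E(a))$, we may assume that $\E(a)=0$, and that $f>0$ on a punctured closed disc about $a$. Let $\Gamma$ be the boundary circle of this disc.

Suppose that $f$ vanishes to infinite order at $a$. The real part of \eqref{ernst} is $|\nabla\chi|^2=|\nabla f|^2-f\Delta f$. It follows that $|\E(z)|\leq C_q|z-a|^q$ for every $q$.

Put $V=V_a-\max_\Gamma V_a$, and fix a point $x$ of the punctured disc with $V(x)>0$. For large $\tau$, let $\phi$ be the distance from $\E$ to the half-plane $\{|w|\leq e^{-\tau}\}$. This function is subharmonic. On $\Gamma$ we have $\phi\leq\tau+C$, where $C$ is independent of $\tau$ and $q$. On the circle $C_q|z-a|^q=e^{-\tau}$ we have $\phi=0$, and \eqref{ring} gives $V\leq\tau/q+C_q'$ there. By the maximum principle,
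\[
\tau+\log|\E(x)|\leq\phi(x)\leq(\tau+C)\Big(1-\frac{V(x)}{\tau/q+C_q'}\Big).
\]
Letting $\tau\to\infty$, we obtain $\log|\E(x)|\leq C-qV(x)$. Since $\E(x)\neq0$, this fails for large $q$.
\end{proof}

\end{document}
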